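# Generalized torsion in Dehn surgeries by multiplying inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito, Motegi and Teragaito proved that the meridian of a knot becomes a generalized torsion element after suitable Dehn surgeries in two settings: knots bounding a singular disk whose intersections with the knot all have one sign, and genus one two-bridge knots. We deduce both results from one lemma with a three-line proof. This removes the word computations in the two-bridge case and improves the hypothesis $m\ge(2n-1)p$ to $m\ge np$. For the figure-eight knot it covers every rational slope $r$ with $|r|\ge1$.

## 1. Introduction

A non-trivial element of a group is a *generalized torsion element* if some non-empty product of its conjugates is the identity. Its *order* is the least number of factors in such a product.

Let $K\subset S^3$ be a knot with group $G(K)$, meridian $\mu$ and preferred longitude $\lambda$. Write a rational slope as $r=m/n$ in lowest terms with $n\ge1$. The manifold $K(r)$ obtained by $r$-surgery has fundamental group
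$$\Gamma=G(K)/\langle\!\langle\mu^m\lambda^n\rangle\!\rangle .$$

A *singular spanning disk* is a smooth map $\Phi\colon D^2\to S^3$ whose restriction to $\partial D^2$ parametrizes $K$ and whose interior meets $K$ transversely in finitely many points. It has *type $(k,l)$* if $k$ of these points are positive and $l$ are negative. We write $C[2p,2q]$, with $p>0$ and $q\ne0$, for the genus one two-bridge knots, with the conventions of [IMT]. Thus $C[2,2]$ is the figure-eight knot and $C[2,-2]$ is the right-handed trefoil.

**Main Theorem.** *Let $K$ be a non-trivial knot.*

**(A)** *Suppose that $K$ has a singular spanning disk of type $(k,0)$ and $r\ge k$, or one of type $(0,k)$ and $r\le-k$. Then $\mu$ is a generalized torsion element of $\Gamma$, of order $|m|$.*

**(B)** *Suppose that $K=C[2p,2q]$ and that one of the following holds:*

1. *$r\ge p$;*
2. *$q>0$ and $r\le-q$;*
3. *$q<0$ and $r\ge-q$.*

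*Then $\mu$ is a generalized torsion element of $\Gamma$, of order $|m|$ or $2|m|$.*

Nothing is lost by excluding the unknot. There $\Gamma=\mathbb Z/m$, so the conclusion of (A) is obvious for $|m|\ge2$ and false for $|m|\le1$.

### Previous work

Part (A) is [IMT, Theorem 1.4]. It rests on an observation of Greene and Wiest [GW] about punctured disks.

Part (B) strengthens [IMT, Theorem 1.6], whose three hypotheses are respectively
$$m\ge(2n-1)p,\qquad m\le-(2n-1)q,\qquad m\ge-(2n-1)q .$$
These agree with ours for integer slopes and are more restrictive in general. For the figure-eight knot they allow only $|r|\ge2$ and $|r|=2-1/n$. The proof in [IMT] uses a lemma on products of conjugates, followed by a separate sequence of word computations for each of the three cases. I know of no simpler proof in the literature.

Among related results, Teragaito [T] treats fillings of the Whitehead link with $m\ge2n$, and Sekino [S] treats $0$-surgery on $C[2p,2q]$. Clay, Lu and Staruch [CLS] obtain generalized torsion from diagrams with controlled negative crossings. They multiply two conjugates of a peripheral element to get a product of meridians, which is close in spirit to our lemma. The conjecture motivating [IMT] was that a 3-manifold group without generalized torsion is bi-orderable. Cai and Clay [CC] have disproved it in general.

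### What is new

The main contribution is the lemma of Section 2 and the resulting proof of (B), which is much shorter than the original and proves more. It bounds a single peripheral element from below in two ways and raises both bounds to the $n$-th power. The surgery relator is never expanded as a word.

Part (A) is the degenerate case of the same lemma, and the gain there is modest. We keep the idea of Greene and Wiest, but need neither an explicit system of arcs nor a geometric determination of the boundary slope.

Sections 4 and 5 are not needed for the Main Theorem. Section 4 lowers the threshold in (A) by one for clasp disks and shows that the new thresholds are sharp for the trefoil. Section 5 reproves the remaining theorem in the introduction of [IMT], on torus, cable and composite knots.

## 2. The lemma

For $g,h\in\Gamma$, write
$$g\prec h\quad\text{if } g^{-1}h \text{ is a non-empty product of conjugates of }\mu .$$
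It is equivalent to require this of $hg^{-1}$. This is the classical way to obtain an invariant relation from a normal subsemigroup [F].

The relation $\prec$ is transitive and is preserved by left and right multiplication. Hence **inequalities can be conjugated and multiplied**: if $g\prec h$ and $g'\prec h'$, then $gg'\prec hg'\prec hh'$. The number of conjugates of $\mu$ used is unchanged by conjugation and adds under multiplication. Our goal is to prove $1\prec1$.

Let $k\ge1$ and $\varepsilon=\pm1$, and suppose that $\varepsilon r\ge k$. Put $w=\mu^k\lambda^\varepsilon$. Since $\mu$ and $\lambda$ commute, the surgery relation reads
$$w^n\mu^{|m|-kn}=1,\qquad |m|-kn\ge0. \tag{1}$$

**Lemma.** *Suppose that $x\prec w$ and $y\prec w$, where $y$ is conjugate to $x^{-1}$. Then $1\prec1$.*

*Proof.* Taking $n$-th powers and using (1) gives $x^n\prec1$ and $y^n\prec1$. Conjugating the second inequality gives $x^{-n}\prec1$. Multiplying this by the first gives $1\prec1$. ∎

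## 3. Proof of the Main Theorem

### Singular disks

Let $\varepsilon$ be the common sign of the $k$ intersection points. Take a circle $C\subset\operatorname{int}D^2$ close to $\partial D^2$ and enclosing all of these points. Its image runs once along $K$ in a punctured tubular neighbourhood of $K$, so it represents $\mu^j\lambda$ up to conjugacy, for some $j$.

The circle $C$ bounds a $k$-punctured disk that maps into $S^3\setminus K$. Hence $\mu^j\lambda$ is a product of $k$ conjugates of $\mu^\varepsilon$ in $G(K)$. Abelianizing gives $j=\varepsilon k$. Also $k\ge1$, since $\lambda\ne1$ in $G(K)$ by Dehn's lemma.

Thus $w=\mu^k\lambda^\varepsilon$ is a product of $k$ conjugates of $\mu$. This is the case $x=y=1$ of the Lemma, and here (1) itself expresses $1$ as a product of $|m|$ conjugates of $\mu$.

### Two-bridge knots

Like [IMT], we start from the standard Lin presentation of the group of $C[2p,2q]$ (see [L], and [S, §3.1] for this form):
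$$G(K)=\langle a,b,\mu\mid \mu a^p\mu^{-1}=b^{-1}a^p,\ \ \mu b^{-q}a^{-1}\mu^{-1}=b^{-q}\rangle,\qquad \lambda=b^{-q}a^{-p}b^qa^p .$$
Put $\bar a=b^{-q}a^{-1}b^q$ and $\bar b=a^{-p}b^{-1}a^p$. These are conjugates of $a^{-1}$ and $b^{-1}$. Each of the two relations can be written in two ways:
$$b\mu=a^p\mu a^{-p},\qquad \bar b\mu=a^{-p}\mu a^p,\qquad \mu a=b^q\mu b^{-q},\qquad \mu\bar a=b^{-q}\mu b^q .$$
So each of $a,\bar a,b,\bar b$ is $\succ\mu^{-1}$.

By definition $\lambda=\bar a^{\,p}a^p=b^{-q}\,\bar b^{\,-q}$. In each case we therefore have $\varepsilon r\ge k\ge 1$ and $\lambda^\varepsilon=u^kv^k$, with the following values.

| case | $\varepsilon$ | $k$ | $u$ | $v$ |
|---|---|---|---|---|
| 1 | $+1$ | $p$ | $\bar a$ | $a$ |
| 2 | $-1$ | $q$ | $\bar b$ | $b$ |
| 3 | $+1$ | $-q$ | $b$ | $\bar b$ |

Since $u,v\succ\mu^{-1}$, and $\mu$ commutes with $\lambda$,
$$w=\mu^ku^kv^k\succ v^k\qquad\text{and}\qquad w=u^kv^k\mu^k\succ u^k. \tag{2}$$
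As $u^k$ is conjugate to $v^{-k}$, the Lemma gives $1\prec1$. Each inequality in (2) uses $k$ conjugates of $\mu$, so the final one uses $2\bigl(kn+(|m|-kn)\bigr)=2|m|$.

### Non-triviality and order

The abelianization of $\Gamma$ is $\mathbb Z/m$, generated by $\mu$. So $\mu\ne1$ if $|m|\ge2$, and a product of $j$ conjugates of $\mu$ can equal $1$ only if $m$ divides $j$. This gives the stated orders.

All our slopes satisfy $|r|\ge1$, so it remains only to check that $\mu\ne1$ when $r=\pm1$. Since $\mu$ normally generates $\Gamma$, this is exactly Property P: *$\pm1$-surgery on a non-trivial knot is not simply connected* [KM]. ∎

This endpoint check is also needed for the statements in [IMT], where it is left implicit. In (B) it arises only for twist knots, for which Property P is classical [BM]. It plays no part in constructing the relations.

## 4. Clasp disks and sharpness

A *clasp disk* is an immersed spanning disk whose only singularities are disjoint clasp arcs. A clasp arc is a double arc with two disjoint preimage arcs, one running from $\partial D^2$ to the interior and the other from the interior to $\partial D^2$. A disk with $c$ clasps of the same sign has type $(2c,0)$ or $(0,2c)$, so (A) gives the threshold $2c$, as in [IMT, Example 1.5]. The Lemma gives one less. A similar symmetry is used for pairs of bridges in positive diagrams in [CLS, §3].

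**Proposition 1.** *Suppose that a non-trivial knot $K$ bounds a clasp disk of type $(2c,0)$. Then $\mu$ is a generalized torsion element of $\Gamma$ for every $r\ge2c-1$. By taking mirror images, the same holds for type $(0,2c)$ and $r\le1-2c$.*

*Proof.* Let $E$ be the exterior of a thin tubular neighbourhood of $K$, so that $P=\Phi^{-1}(E)$ is a disk with $2c\ge2$ holes. In the abelian group $\pi_1(\partial E)$, the outer boundary of $P$ represents $\mu^{2c}\lambda$, by Section 3. The loop around each hole represents $\mu$.

Choose a clasp arc and intersect it with $E$. Joining its ends to the base point within $\partial E$ gives an element $g\in G(K)$. The two preimages of the arc are embedded arcs in $P$. Oriented from the outer boundary towards a hole, they represent $g$ and $g^{-1}$.

Given either arc, the outer boundary is the loop that follows that arc around its hole, multiplied by loops around the other $2c-1$ holes. Hence
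$$\mu^{2c}\lambda\succ g\mu g^{-1}\qquad\text{and}\qquad\mu^{2c}\lambda\succ g^{-1}\mu g .$$
Apply the Lemma with
$$w=\mu^{2c-1}\lambda,\qquad x=\mu^{-1}g\mu g^{-1},\qquad y=\mu^{-1}g^{-1}\mu g=g^{-1}x^{-1}g .$$
Finally, $\mu\ne1$ as in Section 3. ∎

For the right-handed trefoil, both (B) and Proposition 1 give the range $r\ge1$. The standard actions of its group on the line show that this cannot be improved.

**Proposition 2.** *If $K$ is the right-handed trefoil and $r<1$, then $\mu$ is not a generalized torsion element of $\Gamma$.*

*Proof.* For $r=0$, abelianize. For $r\ne0$, use
$$G(K)=\langle x,y\mid x^2=y^3\rangle,\qquad \mu=y^{-1}x,\qquad \lambda=x^2\mu^{-6}.$$
For $z\in\mathbb H^2$, lift the rotations about $z$ through angle $2\pi s$ to a one-parameter subgroup $\rho_z(s)$ of $\widetilde{\mathrm{PSL}}_2(\mathbb R)$. The element $h=\rho_z(1)$ is central and independent of $z$. For $s\ne0$, the element $\rho_z(s)$ acts without fixed points on the line covering $\partial\mathbb H^2$.

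For $0<\theta<1/6$, take a hyperbolic triangle with angles $\pi/2,\pi/3,\pi\theta$ at vertices $z_1,z_2,z$. With the appropriate orientation,
$$\rho_{z_1}(1/2)\,\rho_{z_2}(1/3)\,\rho_z(\theta)=h .$$
Indeed, for any triangle the three rotations through twice the angles have trivial product in $\mathrm{PSL}_2(\mathbb R)$. Shrinking the triangle to a point identifies the lifted product as $h$.

Thus $x\mapsto\rho_{z_1}(1/2)$, $y\mapsto\rho_{z_2}(1/3)$ is a representation with $\mu\mapsto\rho_z(\theta)$ and $\lambda\mapsto\rho_z(1-6\theta)$. Multiplying it by the homomorphism $G(K)\to\langle h\rangle$ with $\mu\mapsto h^{-1}$ gives a second representation, with $\mu\mapsto\rho_z(\theta-1)$ and the same image of $\lambda$.

These factor through $\Gamma$ when $r=6-1/\theta$ and $r=(1-6\theta)/(1-\theta)$, respectively. Such values cover $(-\infty,0)$ and $(0,1)$. In either case all conjugates of $\mu$ move every point of the line in the same direction, so no non-empty product of them is trivial. ∎

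In particular, [IMT, Question 6.2], which asks whether $\mu$ is a generalized torsion element for all $r\neq0$ or at least for all large $|r|$, has a negative answer.

## 5. Torus, cable and composite knots

For completeness we prove [IMT, Theorem 1.3]. The geometric input is the same as in [IMT], but one inequality handles the algebra in all three cases.

**Proposition 3.** *The group $\Gamma$ has a generalized torsion element in each of the following cases:*

1. *$K$ is a non-trivial $(p,q)$-torus knot;*
2. *$K$ is a $(p,q)$-cable of a non-trivial knot, with $q\ge2$, and $|pqn-m|\ne1$;*
3. *$K$ is composite and $n\ge2$.*

*Proof.* We use a classical observation: *a group containing a non-central element $c$ with a central power $c^d$, $d\ge2$, has generalized torsion.* To see this, choose $y$ with $g=c^{-1}y^{-1}cy\ne1$, and define $\prec$ using $g$ in place of $\mu$. Then $c\prec y^{-1}cy$, so $c^d\prec y^{-1}c^dy=c^d$. Hence $1\prec1$.

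We also use the standard description of these surgeries (see [M, G]). The boundary of the knot exterior lies in a Seifert piece: the whole exterior, a cable space, or (pair of pants)$\times S^1$. The remaining pieces are exteriors of non-trivial knots. The distance $d$ from $r$ to the fibre slope is $|pqn-m|$ in the first two cases and $n$ in the third.

If $d=0$, then $K(r)$ has a lens space summand of order $|q|\ge2$. If $d=1$, we are in case 1, and $K(r)$ is a lens space of order $|pqn\pm1|\ge5$. In both cases $\Gamma$ has torsion.

If $d\ge2$, the fibration extends over the filling torus, whose core $c$ becomes an exceptional fibre of order $d$. The filled piece $S$ is either all of $K(r)$ or is bounded by incompressible tori, so $\pi_1(S)$ embeds in $\Gamma$. The element $c^d$ is a regular fibre, and so is central in $\pi_1(S)$.

The base orbifold group of $S$ is, respectively, the triangle group $\Delta(|p|,|q|,d)$, the group $\mathbb Z/q*\mathbb Z/d$, or the group $\mathbb Z*\mathbb Z/d$. Each is generated by the image of $c$ and one other element. Each is non-abelian, because the only abelian triangle group with all indices at least $2$ is $\Delta(2,2,2)$, while $p$ and $q$ are coprime. So $c$ is not central in $\pi_1(S)$, and the observation applies. ∎

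## References

[BM] R. H. Bing and J. M. Martin, *Cubes with knotted holes*, Trans. Amer. Math. Soc. 155 (1971), 217–231.

[CC] T. W. Cai and A. Clay, *Generalized torsion in amalgams*, arXiv:2504.08084.

[CLS] A. Clay, J. Lu and T. Staruch, *A combinatorial approach to obstructing left-orderability of Dehn fillings*, arXiv:2607.15603.

[F] L. Fuchs, *Partially Ordered Algebraic Systems*, Pergamon Press, 1963.

[G] C. McA. Gordon, *Dehn surgery and satellite knots*, Trans. Amer. Math. Soc. 275 (1983), 687–708.

[GW] M. Greene and B. Wiest, *A natural framing of knots*, Geom. Topol. 2 (1998), 31–64.

[IMT] T. Ito, K. Motegi and M. Teragaito, *Generalized torsion and Dehn filling*, arXiv:2009.00152.

[KM] P. B. Kronheimer and T. S. Mrowka, *Witten's conjecture and Property P*, Geom. Topol. 8 (2004), 295–310.

[L] X.-S. Lin, *Representations of knot groups and twisted Alexander polynomials*, Acta Math. Sin. (Engl. Ser.) 17 (2001), 361–380.

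[M] L. Moser, *Elementary surgery along a torus knot*, Pacific J. Math. 38 (1971), 737–745.

[S] N. Sekino, *Generalized torsion elements in the fundamental groups of 3-manifolds obtained by the 0-surgeries along some double twist knots*, arXiv:2306.08250.

[T] M. Teragaito, *Generalized torsion elements and hyperbolic links*, arXiv:2006.10312.
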